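\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\begin{document}
\title[Interior $C^2$ estimate for Hessian quotient equation]{A two-point proof of the interior $C^2$ estimate for Hessian quotient equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the interior $C^2$ estimate for convex solutions of $\left(\frac{\sigma_3}{\sigma_1}\right)(D^2u)=f$ in dimension three. It consists of one application of the second derivative test to the first order Taylor remainder of $u$.
\end{abstract}

\maketitle

\section{Introduction}

A pure interior $C^2$ estimate bounds the Hessian of a solution at the center of a ball by lower order quantities, with no assumption on the boundary values. Heinz \cite{H} proved such an estimate for the Monge-Amp\`ere equation in the plane. The examples of Pogorelov \cite{P} and Urbas \cite{U} rule it out for $\sigma_k(D^2u)=f$ when $k\geq 3$, where $\sigma_k$ denotes the $k$-th elementary symmetric function of the eigenvalues. For $\sigma_2(D^2u)=1$, it is due to Warren and Yuan \cite{WY} in dimension three, to Shankar and Yuan \cite{SY} in dimension four, and to Li and Wu \cite{LW1} in all dimensions. Hung, Liu and Trudinger \cite{HLT} recently treated Dini continuous right hand sides by means of a three-point maximum principle.

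\medskip

We are concerned with the Hessian quotient equation $\left(\frac{\sigma_3}{\sigma_1}\right)(D^2u)=f$ in dimension three. When $f=1$ it is a special Lagrangian equation, and the estimate is contained in the works of Chen, Warren and Yuan \cite{CWY} and Wang and Yuan \cite{WdY}. Variable $f$ was handled independently by S. Lu \cite{Lu1} and Zhou \cite{Z}. The proof in \cite{Lu1}, for $f\in C^{1,1}$, combines a Jacobi inequality for the largest eigenvalue, a Legendre transform, the local maximum principle and integration by parts. The proof in \cite{Z} needs only the Lipschitz norm of $f$. It rests on a Jacobi inequality for the trace, together with Sobolev and mean value inequalities on the gradient graph.

The estimate has since been extended to other quotients and dimensions, see for example \cite{Lu2,LW2,DZ,QY}, and other proofs have been found. Fung \cite{F} used a doubling argument. For constant $f$, Liu \cite{Liu} used compactness and the Evans-Krylov theorem. The most elementary proof that we know is that of J. Lu and Yan \cite{LY}, who adapted the three-point method of \cite{HLT} to all quotients $\frac{\sigma_k}{\sigma_l}$ with $k-l=1,2$.

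\medskip

The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theo}\label{Theorem}
Suppose that $f\in C^1(B_{10})$ is positive and that $u\in C^3(B_{10})$ is a convex function satisfying
\begin{align}\label{eq}
\left(\frac{\sigma_3}{\sigma_1}\right)(D^2u)=f(x)\quad \textit{in}\quad B_{10}\subset \mathbb{R}^3.
\end{align}
Then
\begin{align*}
0<D^2u(0)\leq \sqrt{m}\,e^{600M^2}I,
\end{align*}
where
\begin{align*}
m=\min_{\overline{B}_9}f,\qquad M=\max_{\overline{B}_9}\,\max\left\{\frac{|Du|}{\sqrt m},\frac{f}{m},\frac{|Df|}{m}\right\}.
\end{align*}
\end{theo}

In particular, $|D^2u(0)|$ is bounded in terms of $\|u\|_{C^{0,1}(\overline{B}_9)}$, $\min_{\overline{B}_9}f$ and $\|f\|_{C^{1,1}(\overline{B}_9)}$, which is Theorem 1.1 of \cite{Lu1}. We claim novelty only for the proof. The Lipschitz dependence on $f$ is in \cite{Z}, and a bound of the same exponential type is in \cite{LY}.

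\medskip

Our idea is to bound the Taylor remainder
\begin{align*}
u(y)-u(x)-Du(x)\cdot(y-x)
\end{align*}
in place of the Hessian. If the desired bound fails, a suitable function of $(x,y)$ has an interior maximum. There the vanishing of the gradient makes $y-x$ an approximate eigenvector of $D^2u(x)$, with a large eigenvalue. We then estimate a single second derivative of this function in two ways, from the equation and from a $2\times 2$ minor of its Hessian. The two estimates are incompatible. No Jacobi inequality, Legendre transform, integral estimate, compactness or regularity theory is involved.

The closest earlier works are \cite{HLT} and \cite{LY}. Our test function, including its localization term, has the form of their three-point function in the rescaled limit where the middle point merges with an endpoint. A logarithmic profile like ours is used in \cite{LY}. Working directly with two points removes three steps of the proof in \cite{LY}: the reflected variation of the three points, the lower bound for the linearization of $\frac{\sigma_k}{\sigma_{k-1}}$ in arbitrary directions, and the passage to matrices in one higher dimension. In exchange, we differentiate the equation once and we use the convexity of $u$, so we do not recover the full generality of \cite{LY}.

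Two-point arguments with a concave modulus go back to Ishii and Lions \cite{IL}. The Taylor remainder is the analogue for graphs of the function in the non-collapsing estimates of Andrews \cite{A} and Andrews, Langford and McCoy \cite{ALM}, and we use the concavity of the operator as in \cite{ALM}. The matrix $g$ in Section 2 is the metric on the gradient graph used by Qiu \cite{Q} and Zhou \cite{Z}. No result from any of these papers is needed below.

\medskip

Section 2 contains the one consequence of the equation that we use. In Section 3, we bound the Taylor remainder. Theorem \ref{Theorem} is deduced in Section 4.

\section{Preliminaries}

In this section and the next, $u\in C^3(B_{10})$ is a convex solution of (\ref{eq}), and $M$ is a constant such that
\begin{align}\label{normal}
1\leq f\leq M,\quad |Df|\leq M,\quad |Du|\leq M\quad \text{in}\quad \overline{B}_2.
\end{align}
Since $\sigma_3(D^2u)>0$, the matrix $D^2u$ is positive definite. We set
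\begin{align*}
g=fI+(D^2u)^2\geq I,\qquad (g^{ij})=g^{-1}.
\end{align*}

\begin{lemm}\label{linear}
For all $x,y\in \overline{B}_2$, we have
\begin{align*}
\sum_{i,j}g^{ij}(x)\Big(u_{ij}(y)-u_{ij}(x)-Du_{ij}(x)\cdot(y-x)\Big)\geq -2M|y-x|.
\end{align*}
\end{lemm}

\begin{proof}
Write (\ref{eq}) as $F(D^2u)=\ln f$, where $F=\ln\sigma_3-\ln\sigma_1$. Choose coordinates in which $D^2u(x)$ is diagonal, with entries $\lambda_i$. Quantities with no argument are evaluated at $x$. The matrix $F^{ij}=\frac{\partial F}{\partial u_{ij}}$ is diagonal, with $F^{ii}=\frac{1}{\lambda_i}-\frac{1}{\sigma_1}$. Since $f=\frac{\lambda_1\lambda_2\lambda_3}{\sigma_1}$, we have
\begin{align*}
F^{11}(f+\lambda_1^2)=\frac{\lambda_2+\lambda_3}{\lambda_1\sigma_1}\cdot\frac{\lambda_1(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)}{\sigma_1}=:\theta.
\end{align*}
As $\theta$ is symmetric in the $\lambda_i$, it follows that $F^{ij}=\theta g^{ij}$. Moreover $\theta\geq 1$, because
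\begin{align*}
2=\sum_iF^{ii}\lambda_i=\theta\sum_i\frac{\lambda_i}{f+\lambda_i^2}\leq \frac{3}{2}\theta.
\end{align*}

Next we use the well known concavity of $F$, which we verify for completeness. Put $\kappa_i=\frac{u_{ii}(y)}{\lambda_i}$ and $p_i=\frac{\lambda_i}{\sigma_1}$. Hadamard's inequality $\det D^2u(y)\leq\prod_i u_{ii}(y)$ and the concavity of the logarithm give
\begin{align*}
\ln f(y)-\ln f(x)&\leq \sum_i\ln\kappa_i-\ln\Big(\sum_i p_i\kappa_i\Big)\leq \sum_i(1-p_i)\ln\kappa_i\\
&\leq \sum_i(1-p_i)(\kappa_i-1)=\sum_iF^{ii}\big(u_{ii}(y)-u_{ii}(x)\big).
\end{align*}

Differentiating the equation once gives $\sum_iF^{ii}Du_{ii}=D\ln f$. Therefore $\theta$ times the left hand side in the lemma is at least
\begin{align*}
\ln f(y)-\ln f(x)-D\ln f(x)\cdot(y-x)\geq -2M|y-x|.
\end{align*}
Since $\theta\geq 1$, the lemma follows.
\end{proof}

\section{Two-point maximum principle}

In this section, we compare the Taylor remainder of $u$ with the function
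\begin{align*}
\varphi(t)=\delta\int_0^t\ln\left(1+\frac{s}{\varepsilon}\right)ds,\qquad \delta=\frac{1}{300M},\qquad \varepsilon=e^{-1-600M^2}.
\end{align*}
We need two properties of $\varphi$ for $0<t\leq 1$. First, $\varphi'$ is increasing and concave with $\varphi'(0)=0$, so
\begin{align}\label{phi-1}
\frac{\varphi'(t)}{t}\geq\varphi'(1)\geq \varphi(1)\geq \delta\int_0^1\ln\frac{s}{\varepsilon}\,ds=2M.
\end{align}
Second, $\varphi''(t)=\frac{\delta}{\varepsilon+t}$ is convex, so $\varphi'(t)\geq t\varphi''(\frac t2)$ and
\begin{align}\label{phi-2}
\frac{1}{\varphi''(t)}-\frac{t}{\varphi'(t)}\geq \frac{t}{2\delta}=150Mt.
\end{align}

\begin{lemm}\label{two-point}
For $|x|\leq 1$ and $|y-x|\leq 1$, we have
\begin{align*}
u(y)-u(x)-Du(x)\cdot(y-x)\leq 2M|x|^2|y-x|+\varphi(|y-x|).
\end{align*}
\end{lemm}

\begin{proof}
Let $\Psi(x,y)$ be the left hand side minus the right hand side, and suppose that $\Psi$ has a positive maximum at $(x_0,y_0)$. The left hand side is at most $2M|y-x|$, and $\varphi(1)\geq 2M$. Hence $|x_0|<1$ and $0<|y_0-x_0|<1$, so the maximum is interior and $\Psi$ is $C^2$ near it. After a rotation, we may write $y_0=x_0+t_0e_1$ with $0<t_0<1$. Below, $\varphi'$ and $\varphi''$ are evaluated at $t_0$, and $g$ is evaluated at $x_0$.

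Dividing the equation $D_x\Psi(x_0,y_0)=0$ by $t_0$, we obtain
\begin{align}\label{first}
Du_1(x_0)+4Mx_0=\mu e_1,\quad\text{where}\quad \mu=\frac{2M|x_0|^2+\varphi'}{t_0}\geq\frac{\varphi'}{t_0}.
\end{align}
By (\ref{phi-1}) and (\ref{phi-2}), we have $\mu\geq 2M$ and $\mu>\varphi''$. In particular,
\begin{align}\label{g11}
g_{11}=f(x_0)+|Du_1(x_0)|^2\leq M+(\mu+4M)^2\leq 10\mu^2.
\end{align}

Now consider
\begin{align*}
W(x,t)=\Psi(x,x+te_1)=u(x+te_1)-u(x)-tu_1(x)-2Mt|x|^2-\varphi(t).
\end{align*}
Its Hessian at $(x_0,t_0)$ is negative semidefinite. Writing $b=u_{11}(y_0)>0$ and using (\ref{first}) in the second line, we find that its entries are
\begin{align*}
W_{ij}&=u_{ij}(y_0)-u_{ij}(x_0)-t_0u_{ij1}(x_0)-4Mt_0\delta_{ij},\\
W_{1t}&=b-u_{11}(x_0)-4Mx_0\cdot e_1=b-\mu,\\
W_{tt}&=b-\varphi''.
\end{align*}

We first bound $-W_{11}$ from above. By Lemma \ref{linear} and $g\geq I$,
\begin{align*}
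-\sum_{i,j}g^{ij}W_{ij}\leq 2Mt_0+12Mt_0=14Mt_0.
\end{align*}
The eigenvalues of $(-W_{ij})$ with respect to $g$ are nonnegative, so none of them exceeds their sum. Thus $(-W_{ij})\leq 14Mt_0\,g$, and (\ref{g11}) gives
\begin{align}\label{upper}
-W_{11}\leq 140Mt_0\,\mu^2.
\end{align}

We next bound $-W_{11}$ from below. Since $W_{tt}\leq 0$, we have $0<b\leq\varphi''<\mu$. The inequality $W_{11}W_{tt}\geq W_{1t}^2>0$ then shows that $b<\varphi''$ and
\begin{align*}
-W_{11}\geq (\mu-b)\,\frac{\mu-b}{\varphi''-b}\geq (\mu-\varphi'')\,\frac{\mu}{\varphi''}=\mu^2\left(\frac{1}{\varphi''}-\frac{1}{\mu}\right).
\end{align*}
As $\frac1\mu\leq\frac{t_0}{\varphi'}$, it follows from (\ref{phi-2}) that $-W_{11}\geq 150Mt_0\,\mu^2$. This contradicts (\ref{upper}).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Theorem}]
The quotient $\frac{\sigma_3}{\sigma_1}$ is homogeneous of degree two. Replacing $u$ by $\frac{u}{\sqrt m}$ and $f$ by $\frac fm$, we may therefore assume that $m=1$, and then (\ref{normal}) holds. For a unit vector $\xi$ and $0<t\leq1$, Lemma \ref{two-point} with $x=0$ and $y=t\xi$ reads
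\begin{align*}
u(t\xi)-u(0)-tu_\xi(0)\leq\varphi(t).
\end{align*}
Dividing by $t^2$ and letting $t\to0$, we conclude that
\[
0<u_{\xi\xi}(0)\leq \varphi''(0)=\frac{\delta}{\varepsilon}\leq e^{600M^2}.\qedhere
\]
\end{proof}

\end{document}
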